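\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\local}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\vcongest}{\ensuremath{\mathsf{VCONGEST}}\xspace}
\newcommand{\MCDS}{\ensuremath{\mathsf{MCDS}}\xspace}
\newcommand{\MDS}{\ensuremath{\mathsf{MDS}}\xspace}
\newcommand{\MST}{\ensuremath{\mathsf{MST}}\xspace}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

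\title{The Time--Approximation Tradeoff for Distributed\\
Minimum-Weight Connected Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to lower-order terms, how well a minimum-weight connected dominating set (\MCDS) can be approximated in a given number of \congest rounds when local computation is unrestricted. For every $1\le T\le n$, we give a randomized algorithm with approximation ratio $\ln(n/T)+O(\sqrt{\log n})$ that runs in $T+\tO(D+\sqrt n)$ rounds on $n$-node networks of diameter $D$. Thus $\tO(D+\sqrt n)$ rounds suffice for ratio $(\frac12+o(1))\ln n$, which is half of the $\mathsf{NP}$-hardness threshold, and $o(n)+\tO(D)$ rounds suffice for ratio $o(\log n)$. This answers a question of Ghaffari [ICALP'14].

The tradeoff is optimal, including its leading constant. Unconditionally, every $T$-round algorithm has ratio at least $\ln(n/T)-O(\log\log n)$, even on networks of constant diameter.
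\end{abstract}

\section{Introduction and Related Work}

A \emph{connected dominating set} (CDS) of a graph is a set of nodes that induces a connected subgraph and contains a neighbor of every other node. It is a standard model for the backbone of a network. In the \MCDS problem the nodes have costs, and we seek a CDS of minimum total cost.

We study how the best distributed approximation ratio for \MCDS depends on the number of rounds. There are two obstacles to a good ratio, one computational and one due to bandwidth. We discuss them in turn.

\subsection{A Closeup of the $\ln n$ Barrier}

Domination problems inherit the hardness of set cover, which is $\mathsf{NP}$-hard to approximate within $(1-\eps)\ln n$ \cite{Feige,DS,CC}. For \MCDS, Guha and Khuller \cite{GK} achieve ratio $(1.35+\eps)\ln n$ in polynomial time.

Distributed models charge only for communication, so this hardness does not bind them. In the \local model, where messages are unbounded, the barrier disappears. There \MCDS can be solved exactly in $O(D)$ rounds, and minimum dominating set (\MDS) has a $(1+\eps)$-approximation in polylogarithmic time \cite{GKM}. These algorithms collect large parts of the graph at single nodes and then search exhaustively.

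\subsection{Local Computation Under Congestion}

In the \congest model, messages have $O(\log n)$ bits, and collecting the graph can take $\Theta(n^2)$ rounds. Ghaffari \cite{G14} gave an $O(\log n)$-approximation of \MCDS in $\tO(D+\sqrt n)$ rounds. Using the techniques of \cite{DasSarma}, he also showed that $\tilde\Omega(D+\sqrt n)$ rounds are needed for any polynomial ratio.

His approximation factor is optimal only under the assumption that nodes compute in polynomial time. He asked whether, without that assumption, ratio $o(\log n)$ can be reached in a nontrivial number of rounds. He also asked whether the leading constant can be brought down to $1+o(1)$, and whether ratio $O(\log n)$ is possible in the same time if each node must send the same message to all of its neighbors.

\subsection{Result}

We show that local computation does break the $\ln n$ barrier, and we find by how much.

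\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:upper}
For every $1\le T\le n$, there is a randomized \congest algorithm that runs in $T+\tO(D+\sqrt n)$ rounds and, with high probability, approximates \MCDS within a factor
\[
\ln(n/T)+O(\sqrt{\log n}).
\]
\end{theorem}
\begin{theorem}\label{thm:lower}
For every $\alpha\ge1$, any \congest algorithm that finds an $\alpha$-approximation of \MCDS with probability at least $2/3$ needs $\Omega\big(n/(e^{\alpha}\log^{9}n)\big)$ rounds. This holds on networks of diameter at most $10$, even if all nodes know the topology.
\end{theorem}
\end{mdframed}

Combine these with the $\tilde\Omega(D+\sqrt n)$ bound. For a suitable constant $C$ and every $C\sqrt{\log n}\le\alpha\le\ln n$, the round complexity of $\alpha$-approximation is
\[
\tilde\Theta(D+\sqrt n)+n^{1\pm o(1)}e^{-\alpha}.
\]
Two points of this curve stand out.
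\begin{itemize}
\item The best ratio achievable in $\tO(D+\sqrt n)$ rounds is $(\frac12\pm o(1))\ln n$.
\item Ratio $O(\sqrt{\log n})$ is achievable in $n/2^{\sqrt{\log n}}+\tO(D)$ rounds, while every ratio $o(\log n)$ needs $n^{1-o(1)}$ rounds.
\end{itemize}
This answers the first question above. The algorithm also gives ratio $\ln(n/T)+O(\sqrt{\log n})$ for weighted \MDS in $T+\tO(D)$ rounds, and its polynomial-time part answers the other two questions (Appendix~\ref{app:variants}). We know of no earlier \congest algorithm with a sublinear number of rounds that beats $\ln n$ by a constant factor on general graphs, for either \MCDS or \MDS.

\subsection{Other Related Work}

Fast \congest algorithms for dominating set reach ratio about $\ln\Delta$, where $\Delta$ is the maximum degree \cite{KMW,DKM}. Bachrach et al.\ \cite{Bachrach} showed that exact \MDS needs $\tilde\Omega(n^2)$ rounds. They also proved polynomial round lower bounds for approximating weighted distance-$2$ domination and node-weighted Steiner tree within $c\log n$, for small $c$, by embedding the two-party set cover instances of Nisan \cite{Nisan}. Our lower bound is a multi-party version of their construction. It uses the partition systems of Feige \cite{Feige} to get the right constant, and multi-party disjointness as in \cite{EGK}. For vertex cover, a $(1+\eps)$-approximation in a near-linear number of rounds was found recently \cite{MVC}. That paper asks what ratio is possible for \MDS in such time. Sequentially, Cygan, Kowalik and Wykurz \cite{CKW} obtain a similar curve for set cover, with ratio $1+\ln r$ in time $2^{O(n/r)}\poly(n)$.

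Our main contribution is the algorithm, which builds on several known ideas. Solving set cover exactly on a sample of the elements comes from streaming algorithms \cite{DIMV,HIMV}. The clustering step is a cut-matching game analyzed with the entropy potential of \cite{KKOV}; such games were used for vertex-expander decompositions in \cite{LS}. Chang and Su \cite{ChangSu} gather an expander at a high-degree node in minor-free networks. The greedy stage follows Berger, Rompel and Shor \cite{BRS}. Measuring progress by the weight of a spanning tree, and computing that tree by attaching nodes to terminals, go back to work on Steiner trees \cite{Zel,Mehlhorn}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Distributed Model} The network is a connected graph $G=(V,E)$ with $n$ nodes and diameter $D$. Nodes have distinct $O(\log n)$-bit identifiers, private randomness and unrestricted local computation. In each synchronous round, a node may send one \emph{word} of $O(\log n)$ bits to each neighbor. We may assume that $n$ is known, since it can be computed in $O(D)$ rounds. The notation $\tO(\cdot)$ hides polylogarithmic factors.

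\paragraph{Notation and conventions} Each node $v$ has an integer cost $0\le c(v)\le\poly(n)$, and $c(X)=\sum_{v\in X}c(v)$. The minimum cost of a CDS is $\OPT$, and $N[v]$ is the closed neighborhood of $v$. Every superset of a CDS is a CDS.

\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-\beta}$, for a constant $\beta$ that we may take as large as we like. Subroutines are stopped when their allotted time runs out. All costs and penalties below are polynomially bounded, so failures of w.h.p.\ events add only $o(1)$ to their expectations. We omit these terms, as we will have $\OPT\ge1$.

\paragraph{Problem Statement} Each node starts with its own cost. It must decide whether it belongs to the output, which must be a CDS of cost at most $\alpha\cdot\OPT$.

\paragraph{Three Basic Tools} We use the following published results.
\begin{itemize}
\item[(T1)] In $\tO(D+\sqrt n)$ rounds one can compute an \MST. In the same time one can identify the components of any subgraph, and compute a maximum or a sum within each of them \cite{KP,Thurimella}.
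\item[(T2)] \emph{Expander decomposition} \cite{CS}. Let $W$ be a simple graph with at most $N$ vertices, where $N$ is known, and let $0<\eta<1$. In $\poly(1/\eta,\log N)$ \congest rounds on $W$, with probability $1-1/\poly(N)$, one can remove at most an $\eta$ fraction of the edges so that each remaining component is a single vertex or has conductance at least $\phi=1/\poly(1/\eta,\log N)$.
\item[(T3)] Consider a graph with at most $N$ vertices and conductance at least $\phi$, and let $\vol$ be the sum of its degrees. After $O(\phi^{-2}\log N)$ steps, a lazy random walk from any start is at each vertex $x$ with probability within a factor $2$ of $\deg(x)/\vol$ \cite{SJ}. In particular, the diameter is $O(\phi^{-2}\log N)$.
\end{itemize}

\section{The Algorithm for \MCDS}

\subsection{The Outline}

We first express both domination and connectivity as a single set cover problem whose elements carry penalties. For $i\ge0$, let $L_i=\{v: c(v)<2^i\}$. Let $i^*=O(\log n)$ be the least $i$ for which $L_i$ is a CDS. If $i^*=0$, then $L_0$ is a solution of cost zero. So we assume $i^*\ge1$, which implies $\OPT\ge1$.

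\begin{definition}\label{def:elements}
(\textbf{Elements}) Each element $e$ has a connected \emph{support} in $G$, a set of nodes that \emph{cover} it, and a \emph{penalty} $\pi(e)$. There are two kinds.
\begin{itemize}
\item Each node $u$ with $N[u]\cap L_0=\emptyset$ gives a \emph{node element} with support $\{u\}$. It is covered by the nodes of $N[u]$. Its penalty is $\min_{v\in N[u]}c(v)$, rounded down to a power of two.
\item For each $i<i^*$, each component $K$ of $G[L_i]$ gives a \emph{component element} with support $K$. It is covered by the nodes outside $K$ that have a neighbor in $K$. Its penalty is $2^i$.
\end{itemize}
\end{definition}

Each node lies in $O(\log n)$ supports. Fix an upper bound $N=\Theta(n\log n)$ on the number of elements, with $N\ge n$.

\begin{observation}\label{obs:basic}
If $v$ covers $e$, then $\pi(e)\le c(v)$. Every CDS covers all elements. Consequently, every penalty is at most $\OPT$.
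\end{observation}
\begin{proof}
Both claims are clear for node elements. Let $K$ be a component of $G[L_i]$ with $i<i^*$. A node that covers $K$ lies outside $L_i$, so it costs at least $2^i$. Now let $O$ be a CDS. Since $L_i$ is not a CDS, $O\not\subseteq L_i$. If $O$ meets $K$, then a path in $G[O]$ leaves $K$, and its first node outside $K$ covers $K$. Otherwise, any node of $O$ that dominates a node of $K$ covers $K$.
\end{proof}

The algorithm has an integer parameter $1\le b\le n$, which will be slightly smaller than $T$. It buys nodes in four stages. The bounds below hold in expectation.
\begin{itemize}
\item \textbf{Stage 1} spends $O(\sqrt{\log n})\cdot\OPT$ and leaves uncovered elements of total penalty $\tO(n/b)\cdot\OPT$.
\item \textbf{Stage 2} is a greedy algorithm. It reduces the uncovered penalty to $\OPT$ and produces a dominating set, at cost $(\ln(n/b)+O(\log\log n))\cdot\OPT$.
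\item \textbf{Stages 3 and 4} make this set connected, at cost $O(\log\log n)\cdot\OPT$.
\end{itemize}
The two kinds of elements must be covered together, as otherwise we would pay $\ln(n/b)\cdot\OPT$ twice. Only Stage~1 uses superpolynomial local computation.

Stage~1 ignores elements whose support has more than $b$ nodes. We call the others \emph{small}. The stage works in phases on a set $U$ of small elements, which initially contains all of them. Each phase deals with all but a $1/\rho$ fraction of $U$, where
\[
\rho=2^{\lceil\sqrt{\log n}\rceil}.
\]
After $\lfloor\log_\rho N\rfloor+1=O(\sqrt{\log n})$ phases, $U$ is empty.

\subsection{A High-level View of One Phase}

Sample each element with probability $p=b/n$. We would like to send the sampled instance to one node and solve it optimally there. The solution would cost at most $\OPT$, and it should cover most of the unsampled elements too. There are two difficulties.

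\paragraph{Challenge 1} The sample may contain $pn^2$ node--element incidences, and the network may have narrow cuts. So we must split the instance into clusters. The clusters have to be independent subproblems, since otherwise each could pay for the same part of the optimum. We achieve this by postponing a $1/\rho$ fraction of the elements. Each cluster will come with an expander whose vertices are its elements. Suppose that the busiest node of a cluster covers $\Delta$ elements. Then the sampled subproblem has size $O(pn\Delta)$, and this node has $\Delta$ entrances to the expander. It can therefore collect the subproblem in roughly $pn=b$ rounds, whatever the value of $\Delta$.

\paragraph{Challenge 2} A node that covers fewer than about $1/p$ elements is not represented reliably by the sample, and its part of the expander may be too thin to carry its data. We exclude such nodes, and let the local optimization leave elements uncovered for a scaled penalty. The excluded nodes of an optimal solution account for a total penalty of only $\tO(1/p)\cdot\OPT$, which Stage~2 can afford.

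\subsection{The Algorithm for One Phase}

Let $\gamma$ be a sufficiently large constant, and set
\[
p=b/n,\qquad s=\lceil\gamma\ln N/p\rceil,\qquad R=\lceil2\rho(1+\ln N)\rceil .
\]
A phase has five steps. Their implementation is given in Section~\ref{sec:speed}.

\begin{itemize}
\item[($\mathcal S1$)] Build a simple graph $W$ on $U$, starting with no edges. For $r=1,\dots,R$, do the following. Apply (T2) to $W$ with $\eta=R^{-3}$, and call the resulting components \emph{clusters}. Call two elements a \emph{conflict} if they are in different clusters and some node covers both. Compute a maximal matching $M_r$ of conflicts and add its edges to $W$.

\item[($\mathcal S2$)] Choose $r$ with $|M_r|$ smallest, and keep the clusters of that iteration, along with their expander subgraphs. Let $Z$ be the set of elements matched by $M_r$. The elements of $I=U\setminus Z$ are \emph{interior}. By maximality of $M_r$, all interior elements covered by any one node lie in a single cluster.

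\item[($\mathcal S3$)] Let $d(v)$ be the number of interior elements covered by $v$. Call $v$ \emph{heavy} if $d(v)\ge s$. A heavy node belongs to the cluster of its interior elements. Each cluster with a heavy node elects one that maximizes $d(v)$ as its \emph{leader}. Each interior element is sampled independently with probability $p$.

\item[($\mathcal S4$)] For each sampled element $e$ that it covers, a heavy node $v$ sends the \emph{record} $(v,c(v),e,\pi(e))$ to its leader.

\item[($\mathcal S5$)] For a node set $X$, let $\hat u(X)$ be the total penalty of the sampled elements that $X$ does not cover. Buy a set $X$ of heavy nodes that minimizes
\begin{equation}\label{eq:objective}
c(X)+\frac{\hat u(X)}{ps}.
\end{equation}
This objective is a sum of independent terms, one per cluster. The records determine each term up to an additive constant, so each leader finds its part of $X$ by exhaustive search. Finally, set $U\leftarrow Z$.
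\end{itemize}

\subsection{The Remaining Stages}

\paragraph{The greedy procedure} Let $\eps=1/\lceil2\ln N\rceil$. We go through the prices $\lambda=(1+\eps)^j$ in decreasing order, from a value at least $N$ down to $1$. A node $v$ is \emph{eligible} if it covers some currently uncovered elements and their total penalty is at least $\lambda c(v)$. For each price, let $q$ run through the powers of two in increasing order, from a value at most $\eps/n$ up to $1$. For each $q$, repeat the following step $\lceil\gamma\ln N/\eps\rceil$ times: buy each eligible node independently with probability $q$.

\paragraph{Stage 2} Run the greedy procedure on all elements that are still uncovered. Then buy $L_0$ and, for each uncovered node element $u$, a cheapest node of $N[u]$. The nodes bought so far form a dominating set $Y$.

\paragraph{Stage 3} Let $c'$ be zero on $Y$ and equal to $c$ elsewhere. Form the elements of Definition~\ref{def:elements} for the costs $c'$, and run the greedy procedure on them. Let $Y'$ consist of $Y$ and the newly bought nodes.

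\paragraph{Stage 4} Each node outside $Y'$ chooses an \emph{anchor edge} to a neighbor in $Y'$. Give anchor edges weight $-1$. Give every other edge $uv$ the larger of the costs of $u$ and $v$, where nodes of $Y'$ count as having cost zero. Compute an \MST. Output $Y'$ together with all endpoints of the non-anchor edges of this tree.

\subsection{Analysis}

We first bound the cost of each stage. We then show that few elements are postponed in a phase and that the records can be collected quickly.

\subsubsection{Cost Related Analysis}

\begin{lemma}\label{lem:phase}
Let $X$ be the set bought in a phase, and let $u(X)$ be the total penalty of the interior elements of that phase that $X$ does not cover. Then $\E[c(X)]\le\OPT$ and $\E[u(X)]=O((n/b)\log n)\cdot\OPT$.
\end{lemma}
\begin{proof}
Condition on everything that happens before the sampling. Split an optimal CDS into its heavy nodes $O_1$ and the rest $O_2$. By Observation~\ref{obs:basic}, each interior element missed by $O_1$ is covered by some $v\in O_2$, and has penalty at most $c(v)$. Since $d(v)<s$ on $O_2$, we get $u(O_1)\le s\,c(O_2)$. The set $X$ is at least as good as $O_1$ for the objective \eqref{eq:objective}, so
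\begin{equation}\label{eq:opt}
\E\Big[c(X)+\frac{\hat u(X)}{ps}\Big]\le c(O_1)+\frac{u(O_1)}{s}\le\OPT .
\end{equation}
This proves the first claim.

For the second, we compare $u$ with $\hat u$ on all node sets at once. For $F\subseteq V$, let $m_i(F)$ be the number of interior elements of penalty $2^i$ that $F$ does not cover, and let $\hat m_i(F)$ be the number of these that are sampled. We have $\E[e^{-\hat m_i(F)}]\le e^{-p\,m_i(F)/2}$. By Markov's inequality, the bound
\[
p\,m_i(F)\le2\hat m_i(F)+2(2|F|+\gamma)\ln N
\]
fails with probability at most $N^{-2|F|-\gamma}$. There are at most $n^k$ sets of size $k$, and $O(\log n)$ values of $i$. So w.h.p.\ the bound holds for all $F$ and $i$.

An element of penalty $2^i$ can be covered only by nodes of cost at least $2^i$. Hence $m_i(X)=m_i(X_i)$ and $\hat m_i(X)=\hat m_i(X_i)$, where $X_i=X\setminus L_i$. Apply the bound to $F=X_i$, multiply by $2^i$, and sum over all $i$ with $2^i\le\OPT$. Since $\sum_i2^i|X_i|\le2c(X)$, we obtain
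\[
p\,u(X)\le2\hat u(X)+\big(8c(X)+4\gamma\,\OPT\big)\ln N .
\]
Take expectations, and use \eqref{eq:opt} and $ps=O(\log n)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Suppose the greedy procedure starts with uncovered penalty $P$, in Stage~2 or Stage~3. It ends with uncovered penalty at most $\OPT$, and its expected cost is at most $\big(\ln(1+P/\OPT)+O(1)\big)\OPT$.
\end{lemma}
\begin{proof}
In both stages, an optimal CDS covers all elements at cost at most $\OPT$. After price $\lambda$ has been processed, no node is eligible, because the last steps use $q=1$. Summing over the nodes of the optimal CDS, the uncovered penalty is then at most $\lambda\OPT$. This gives the first claim. Since $P\le N\cdot\OPT$, it also shows that the uncovered penalty is at most $(1+\eps)\lambda\OPT$ whenever the price is $\lambda$.

While the price is fixed, the set of eligible nodes only shrinks. Let $k_e$ be the number of eligible nodes that cover $e$. We claim that w.h.p., in every step with probability $q$, every uncovered element $e$ has $k_e\le\eps/q$. This is trivial for the first value of $q$. For a later value, an element with $k_e>\eps/q$ also had that many eligible nodes in each step with probability $q/2$. Each such step would cover it with probability at least $1-e^{-\eps/2}\ge\eps/4$, so w.h.p.\ it does not survive all of them.

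Consider one step, and let the sums below range over the uncovered elements. By eligibility, the expected cost of the step is at most $\lambda^{-1}\sum_e\pi(e)qk_e$. The expected decrease in the uncovered penalty is
\[
\sum_e\pi(e)\big(1-(1-q)^{k_e}\big)\ge(1-\eps)\sum_e\pi(e)qk_e .
\]
So in expectation we pay at most $1/((1-\eps)\lambda)$ per unit of decrease. When the uncovered penalty passes through the value $z$, we have $1/\lambda\le\min\{1,(1+\eps)\OPT/z\}$. The expected total cost is therefore at most
\[
\frac1{1-\eps}\int_0^P\min\Big\{1,\frac{(1+\eps)\OPT}{z}\Big\}\,dz
\le\frac{1+\eps}{1-\eps}\Big(1+\ln\Big(1+\frac P{\OPT}\Big)\Big)\OPT .
\]
Finally, $\eps\ln(1+P/\OPT)\le\eps\ln(1+N)=O(1)$.
\end{proof}

For a dominating set $A$, let $\kappa_i(A)$ be the number of components of $G[A\cup L_i]$, and define
\[
\Pi(A)=\sum_{i\ge0}2^i\big(\kappa_i(A)-1\big).
\]
The terms with $i\ge i^*$ vanish. The next lemma shows that $\Pi$ bounds the cost of connecting $A$, and that it is small when $A$ is cheap and covers most of the penalty.

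\begin{lemma}\label{lem:connect}
(a) If a dominating set $A$ leaves elements of total penalty $P$ uncovered, then $\Pi(A)\le2c(A)+P$. (b) Stage~4 outputs a CDS, and the nodes it adds to $Y'$ cost at most $2\Pi(Y')$.
\end{lemma}
\begin{proof}
(a) Let $i<i^*$. A component of $G[A\cup L_i]$ either contains a node of $A\setminus L_i$, or is a component of $G[L_i]$ that $A$ does not cover. Components of the first type contribute at most $\sum_i2^i|A\setminus L_i|\le2c(A)$. Those of the second type contribute at most $P$.

(b) The anchor edges form a forest and are lighter than all other edges, so the \MST contains them. Each node that is not output is incident in the tree only to its own anchor edge. Deleting these leaves keeps the tree connected, so the output is a CDS.

For $\theta\ge0$, the number of tree edges heavier than $\theta$ is one less than the number of components formed by the edges of weight at most $\theta$. If $\theta\ge2^i-1$, the latter edges include all edges of $G[Y'\cup L_i]$ and all anchor edges. They then form at most $\kappa_i(Y')$ components. Integrating over the intervals $[2^i-1,2^{i+1}-1)$ shows that the non-anchor tree edges weigh at most $\Pi(Y')$ in total. Each of them adds at most two nodes, and neither costs more than the weight of the edge.
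\end{proof}

\subsubsection{Speed Related Analysis}\label{sec:speed}

\begin{lemma}\label{lem:boundary}
In each phase, w.h.p., $|Z|\le|U|/\rho$.
\end{lemma}
\begin{proof}
Let $m=|U|$. For the analysis, give each $e\in U$ a probability distribution $\mu_e$ on $U$, initially concentrated on $e$. When $M_r$ is added, replace the distributions of each matched pair by their average. The total entropy $\Psi=\sum_eH(\mu_e)$ starts at $0$ and never exceeds $m\ln m$.

Fix an iteration $r$, and let $C(e)$ be the cluster of $e$ in that iteration. The graph $W$ has at most $Rm/2$ edges, and each of them occurs in at most $R$ matchings. So at most $\eta R^2m/2=m/(2R)$ pairs of $M_1,\dots,M_{r-1}$, counted with multiplicity, join different clusters.

Follow the quantity $\sum_e\mu_e(U\setminus C(e))$ through these earlier matchings. It starts at $0$. Averaging within a cluster leaves it unchanged, and averaging across two clusters raises it by at most $1$. Let $\ell(e)$ be the value of $\mu_e(U\setminus C(e))$ just before $M_r$ is added. Then $\sum_e\ell(e)\le m/(2R)$.

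Let $\{e,f\}\in M_r$, and let $\delta$ be the total variation distance between $\mu_e$ and $\mu_f$ at that time. The two elements are in different clusters, so
\[
\delta\ge\mu_e(C(e))-\mu_f(C(e))\ge1-\ell(e)-\ell(f).
\]
Let $\bar\mu=(\mu_e+\mu_f)/2$. By Pinsker's inequality, averaging increases $\Psi$ by
\[
\mathrm{KL}(\mu_e\|\bar\mu)+\mathrm{KL}(\mu_f\|\bar\mu)\ge\delta^2\ge2\delta-1\ge1-2\ell(e)-2\ell(f).
\]
Thus iteration $r$ increases $\Psi$ by at least $|M_r|-m/R$. Summing over $r$ gives $\sum_r|M_r|\le m(1+\ln m)$. Hence $|Z|=2\min_r|M_r|\le2m(1+\ln N)/R\le m/\rho$.
\end{proof}

We now turn to the implementation. By (T1), $\tO(D+\sqrt n)$ rounds suffice to find $i^*$, name all elements and compute the sizes of their supports. Each small element builds a spanning tree of its support, and the root acts on its behalf. Each node that covers an element fixes one edge through which it talks to the support, unless it is the support itself. An edge is used in this way for $O(\log n)$ node--element pairs.

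\begin{observation}\label{obs:talk}
In $\tO(b+k)$ rounds, all small elements can simultaneously send $k$ words to all of their covering nodes, receive $k$ words in total from them, and learn the minimum of values supplied by them. Hence a step in which each element sends and receives at most $k$ words over edges of $W$ takes $\tO(b+k)$ rounds.
\end{observation}
\begin{proof}
Pipeline the words along the spanning trees, which have depth at most $b$ and overlap $O(\log n)$ times. The ends of an edge $\{e,f\}$ of $W$ remember a node $v$ that covers both. A word from $e$ to $f$ is tagged with $(v,f)$ and relayed by $v$. The edge between $v$ and the support of $e$ carries, for this pair, only words sent or received by $e$.
\end{proof}

\begin{lemma}\label{lem:time}
W.h.p., a phase can be carried out in $O(D)+b\cdot\poly(\rho,\log n)$ rounds.
\end{lemma}
\begin{proof}
\emph{Steps $\mathcal S1$--$\mathcal S3$.} The graph $W$ has maximum degree at most $R$. By Observation~\ref{obs:talk}, each of its \congest rounds takes $\tO(b+R)$ rounds of $G$. This allows us to run (T2), which gives $1/\phi=\poly(\rho,\log n)$. By (T3), we can also name the clusters and elect their leaders by flooding.

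To find $M_r$, consider the multigraph with one edge $(e,v,f)$ for each conflict $\{e,f\}$ and each node $v$ covering both. We run Luby's algorithm \cite{Luby} on its line graph. Each node $v$ draws random priorities for its edges between unmatched elements. It reports to each element the first of these edges at that element. Each element announces the first edge among those reported to it. An edge announced by both ends joins the matching, and $v$ informs them. W.h.p.\ the matching is maximal after $O(\log n)$ repetitions, each taking $\tO(b)$ rounds.

The $R$ numbers $|M_r|$ are computed by one pipelined convergecast on a BFS tree of $G$, in $O(D+R)$ rounds.

\medskip\noindent
\emph{Step $\mathcal S4$.} Fix a cluster with a leader, and let $\Delta\ge s\ge n/b$ be the number of interior elements that the leader covers. Degrees and $\vol$ refer to the expander of this cluster, so $\vol\le NR$. Let $\tau=O(\phi^{-2}\log N)$ be the walk length in (T3).

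By a Chernoff bound, w.h.p.\ each heavy node $v$ has at most $2p\,d(v)$ records. Condition on this event. The cluster then has at most $2pn\Delta=2b\Delta$ records. Each record is handed to a uniformly random interior element covered by its node. From there it takes a lazy random walk of $\tau$ steps in the expander, independently of the others. The expected number of records starting at any element is at most $2pn=2b$.

Let $g=\lceil\gamma(NR/n)\ln N\rceil$. The leader starts $gb$ \emph{probes} at each of its $\Delta$ interior elements. Each probe also takes an independent lazy walk of $\tau$ steps, and the elements remember its route.

A step of a lazy walk preserves the property that the expected load of every element is at most a given multiple of its degree. So, at every step, the expected number of records and probes at any element is $O(gbR)$. The same bound holds w.h.p. By Observation~\ref{obs:talk}, all the walks take $\tO(\tau gbR)=b\cdot\poly(\rho,\log n)$ rounds.

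We claim that w.h.p.\ at least as many probes as records end at each element $e$ of the cluster. Put $a=b\Delta\deg(e)/\vol$. Since $b\Delta\ge n$, we have $ga\ge gn/(NR)\ge\gamma\ln N$. By (T3), the expected number of probes ending at $e$ is at least $ga/2$. The expected number of records is at most $4a$, which is at most $ga/24$ for large $\gamma$. By Chernoff bounds, w.h.p.\ there are at least $ga/4$ probes and at most $ga/4$ records. This proves the claim.

Each record now follows the route of a distinct probe backwards to the leader. This takes no longer than sending the probes.

\medskip\noindent
\emph{Step $\mathcal S5$.} Heavy nodes have positive cost, so every node of $X$ covers a sampled element and has sent a record. The leader notifies it by reversing the route of that record.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first bound the expected cost of one run. By Lemma~\ref{lem:boundary}, Stage~1 has $O(\sqrt{\log n})$ phases, and every small element is interior in one of them. By Lemma~\ref{lem:phase}, the stage costs $O(\sqrt{\log n})\cdot\OPT$ in expectation.

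The elements that are not small are component elements. For each $i$, at most $n/b$ of them have penalty $2^i$, because their supports are disjoint. Since $2^i\le\OPT$, their total penalty is at most $2(n/b)\OPT$. With Lemma~\ref{lem:phase}, the penalty $P$ left after Stage~1 satisfies
\[
\E[P]=O\big((n/b)\log^{3/2}n\big)\cdot\OPT .
\]
By Lemma~\ref{lem:greedy} and concavity of the logarithm, the greedy procedure of Stage~2 has expected cost at most $(\ln(n/b)+O(\log\log n))\OPT$. It leaves penalty at most $\OPT$, so completing the domination costs at most $2\OPT$. Therefore
\[
\E[c(Y)]\le\big(\ln(n/b)+O(\sqrt{\log n})\big)\OPT .
\]
Lemma~\ref{lem:connect}(a) then gives $\E[\Pi(Y)]=O(\log n)\cdot\OPT$.

For the costs $c'$ of Stage~3, the set $L_i$ becomes $Y\cup L_i$. There are no node elements. There are $\kappa_i(Y)$ component elements of penalty $2^i$ if $\kappa_i(Y)\ge2$, and none otherwise. So the total penalty is at most $2\Pi(Y)$. By Lemma~\ref{lem:greedy} and concavity, $\E[c'(Y')]=O(\log\log n)\cdot\OPT$. Since $Y\subseteq Y'$, the value $\Pi(Y')$ is the same for $c$ and $c'$. Lemma~\ref{lem:connect}(a), applied to $c'$, gives $\Pi(Y')\le2c'(Y')+\OPT$. By part (b), Stage~4 also has expected cost $O(\log\log n)\cdot\OPT$.

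One run thus outputs a CDS of expected cost at most $\alpha\cdot\OPT$, where $\alpha=\ln(n/b)+O(\sqrt{\log n})$. By Markov's inequality, its cost is at most $(\alpha+1)\OPT$ with probability at least $1/(\alpha+1)=\Omega(1/\log n)$. We perform $O(\log^2n)$ independent runs and keep the cheapest CDS, which meets this bound w.h.p.

It remains to count rounds. The greedy procedure has polylogarithmically many steps. In each of them, bought nodes announce themselves, each element learns by (T1) whether it is covered, and the nodes of its support announce its name, penalty and status to their neighbors. So Stages~2--4 take $\tO(D+\sqrt n)$ rounds. By Lemma~\ref{lem:time}, all runs together take at most $b\cdot2^{C\sqrt{\log n}}+\tO(D+\sqrt n)$ rounds, for some constant $C$.

Choose $b=\lfloor T/2^{C\sqrt{\log n}}\rfloor$. If $b\ge1$, then $\ln(n/b)=\ln(n/T)+O(\sqrt{\log n})$, as required. If $b=0$, skip Stage~1. Then $P\le N\cdot\OPT$, and the same calculation gives ratio $\ln n+O(\log\log n)$. In this case that is at most $\ln(n/T)+O(\sqrt{\log n})$.
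\end{proof}

\section{Open Problems and Future Work}

Theorems~\ref{thm:upper} and~\ref{thm:lower} locate the best ratio for \MCDS to within an additive $O(\sqrt{\log n})$. They do not determine the second-order term, or the round complexity of ratios below $\sqrt{\log n}$. The term $\sqrt{\log n}$ comes from balancing the number of phases, $\log_\rho n$, against the $\poly(\rho)$ overhead of each phase.

Our lower bound uses the connectivity requirement. We do not know whether the leading constant $1$ in front of $\ln(n/T)$ is also optimal for \MDS. It would also be interesting to extend the algorithm to node-weighted Steiner tree, where the terminals need not dominate the graph and Lemma~\ref{lem:connect} does not apply.

\appendix

\section{A Comment on Dominating Sets and on Local Broadcasts}\label{app:variants}

\begin{theorem}
For every $1\le T\le n$, weighted \MDS can be approximated within $\ln(n/T)+O(\sqrt{\log n})$, w.h.p., in $T+\tO(D)$ rounds of \congest.
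\end{theorem}
\begin{proof}
Use only the node elements and stop after Stage~2. If there are no such elements, output $L_0$. Every dominating set covers all node elements, so Lemmas~\ref{lem:phase} and~\ref{lem:greedy} hold with $\OPT$ denoting the optimum of \MDS. The bound on $\E[c(Y)]$ and the repetition argument are unchanged. All supports are single nodes, so (T1) is not needed and the $\sqrt n$ term disappears.
\end{proof}

In the \vcongest model, a node must send the same word to all of its neighbors in each round.

\begin{theorem}
\MCDS can be approximated within $\ln n+O(\log\log n)$, w.h.p., in $\tO(D+\sqrt n)$ rounds of \vcongest, with polynomial local computation.
\end{theorem}
\begin{proof}
Skip Stage~1. The ratio was bounded at the end of the proof of Theorem~\ref{thm:upper}. The other stages use polynomial local computation and three kinds of communication. The first is announcements to all neighbors. A node that hears of the same element from several neighbors recognizes it by name and counts it once. The second is aggregation over a BFS tree of $G$, which needs only local broadcasts. The third is component identification, maxima within components, and one \MST computation.

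The last three tasks take $\tO(D+\sqrt n)$ rounds in \vcongest as well (see \cite{CGK}). We recall why. Given a subgraph, sample $\tO(\sqrt n)$ centers, and let each node join its nearest center within $\sqrt n$ hops in the subgraph. W.h.p., a node finds no center only if its component has fewer than $\sqrt n$ nodes, and such components are handled by flooding. The other components are split into $\tO(\sqrt n)$ fragments. One maximum per fragment can be computed and made known to all nodes by pipelining on the BFS tree of $G$. With $O(\log n)$ Bor\r{u}vka phases of this kind, we identify the components and compute maxima within them. An \MST takes $O(\log n)$ calls to this procedure. At no point does a node send different words to different neighbors.
\end{proof}

\section{Round Complexity Lower Bound}\label{app:lower}

We reduce from $t$-party set disjointness. Each player $i\in[t]$ holds a set $X_i\subseteq[M]$. Either the sets are pairwise disjoint, or one index lies in all of them and they are otherwise disjoint. The players write on a shared blackboard. Deciding which case holds with probability at least $2/3$ requires $\Omega(M/(t\log t))$ bits \cite{CKS}.

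\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n$ be large, and set
\[
t=\lceil\ln n\rceil,\qquad M=\lfloor n/(2t)\rfloor,\qquad m=\lceil e^{\alpha+1}\ln^4n\rceil,\qquad k=\lfloor\alpha t\rfloor .
\]
We may assume $(m+1)(t+1)\le n/2$, since otherwise the claimed bound is $o(1)$. In particular, $\alpha\le t-1$.

\paragraph{A partition system} For each $j\in[M]$, partition $[m]$ into sets $S_{j,1},\dots,S_{j,t}$ by placing each point independently and uniformly at random. Fix a family of at most $k$ of these sets with distinct first indices. It misses each point independently with probability at least
\[
(1-1/t)^k\ge e^{-\alpha t/(t-1)}\ge e^{-\alpha-1}.
\]
So it covers $[m]$ with probability at most $\exp(-me^{-\alpha-1})\le\exp(-\ln^4n)$. There are at most $n^k=\exp(O(\ln^3n))$ such families. We can therefore fix the partitions so that none of these families covers $[m]$.

\paragraph{The network} For each $u\in[m]$, take a star with center $y_u$ and leaves $y_{u,1},\dots,y_{u,t}$. Take one more star with center $z$ and leaves $z_1,\dots,z_t$. For each $j\in[M]$ and $i\in[t]$, add a \emph{hub} $x_{j,i}$. It is adjacent to $z_i$ and to the nodes $y_{u,i}$ with $u\in S_{j,i}$. Attach extra leaves to $z$ until there are $n$ nodes. Every node is within distance $5$ of $z$, and the topology does not depend on the inputs.

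The hub $x_{j,i}$ costs $1$ if $j\in X_i$, and $k+1$ otherwise. All other nodes cost $0$.

\paragraph{The gap} Suppose that $j$ lies in every $X_i$. The sets $S_{j,1},\dots,S_{j,t}$ cover $[m]$. So the hubs $x_{j,1},\dots,x_{j,t}$ and all nodes of cost $0$ form a CDS of cost $t$. An $\alpha$-approximation then has cost at most $k$.

Suppose instead that the $X_i$ are pairwise disjoint. A CDS must dominate each $y_u$, so it contains a node of each of these $m\ge2$ stars. Being connected, it also contains a hub adjacent to each of them. Thus the sets $S_{j,i}$ of its hubs cover $[m]$. If it cost at most $k$, it would have at most $k$ hubs, each of cost $1$. By disjointness, their first indices would be distinct. This contradicts the choice of the partitions, so every CDS costs more than $k$.

\paragraph{The simulation} Player $i$ simulates $z_i$, the nodes $y_{u,i}$ and the hubs $x_{j,i}$, whose costs it knows. Player $1$ also simulates the remaining nodes. Only the $t(m+1)$ edges of the stars can join nodes of different players, and all messages on these edges are written on the blackboard. At the end, each player writes the total cost of its output nodes, and the players compare the sum with $k$.

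A $T$-round algorithm therefore solves disjointness with $O((T+1)\,tm\log n)$ bits. Hence
\[
T+1=\Omega\Big(\frac{M}{t^2m\log t\log n}\Big)=\Omega\Big(\frac{n}{e^{\alpha}\log^8n\,\log\log n}\Big).
\]
The same simulation rules out $T=0$, since the players would then write only $O(t\log n)$ bits. The theorem follows.
\end{proof}

\end{document}
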